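\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\one}{\mathbf1}
\newcommand{\G}{\mathcal G}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\title{Rank and Order of Graphs: A Pigeonhole Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kotlov and Lov\'asz~(1996) showed that a graph of adjacency rank $r$
without twins or isolated vertices has $O(2^{r/2})$ vertices.
The exact maximum and the extremal graphs were conjectured by Akbari,
Cameron and Khosrovshahi~(2004) and established by Ghorbani~(2026),
who also settled the analogous problem for the rank of $A+I$.
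We give a shorter, self-contained proof of both theorems, with all
cases of equality. One application of the pigeonhole principle, in a
lattice taken modulo two, replaces the Fourier analysis and
fourth-moment estimates of the original proof. The result for $A+I$
then comes from a determinant modulo four and needs no second induction.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with adjacency matrix $A(G)$ and order
$|G|$. We write $\rank G$ and $\det G$ for the real rank and the
determinant of $A(G)$. Two vertices are \emph{twins} if they have the
same neighbours, and $G$ is \emph{reduced} if it has neither twins nor
isolated vertices. Put $m(0)=m(1)=0$ and, for $r\ge2$,
\[
 m(r)=\begin{cases}2^{r/2+1}-2,&r\text{ even},\\
 5\cdot2^{(r-3)/2}-2,&r\text{ odd}.\end{cases}
\]
The values $m(1),m(2),\ldots$ are $0,2,3,6,8,14,18,\ldots$, and
\begin{equation}\label{eq:m}
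 m(r)=2m(r-2)+2\quad\text{and}\quad m(r)\ge m(r-1)+2
 \qquad\text{for }r\ge4.
\end{equation}

Reduced graphs of rank $r$ and order $m(r)$ arise from two doubling
operations \cite{KL,ACK,HP}. Given a graph $F$, take two copies of it,
on sets $X$ and $X'$, add an edge $vw$ on two new vertices, and join
$w$ to all of $X'$. To complete the graph $F^{\rm a}$, join $x\in X$
to $y'\in X'$ whenever $xy$ is an edge of $F$. To complete
$F^{\rm c}$, join them whenever $xy$ is not an edge (including $x=y$),
and also join $v$ to all of $X$. Define families of graphs, up to
isomorphism, by
\[
 \G_2=\{K_2\},\qquad \G_3=\{K_3\},\qquad
 \G_r=\{F^{\rm a},F^{\rm c}:F\in\G_{r-2}\}\quad(r\ge4).
\]
The first theorem was conjectured by Akbari, Cameron and
Khosrovshahi~\cite{ACK}.

\begin{theorem}[Ghorbani \cite{Gh}]\label{thm:rank}
For $r\ge2$, every reduced graph of rank $r$ has at most $m(r)$
vertices. Those with exactly $m(r)$ vertices are the members of
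$\G_r$, and there are $\lfloor r/2\rfloor$ of them.
\end{theorem}

The rank of $A(G)+I$ is the \emph{corank} of $G$, and $G$ is
\emph{coreduced} when no two rows of this matrix coincide.
The second theorem was conjectured in \cite{TR}; see also \cite{EG}.

\begin{theorem}[Ghorbani \cite{Gh}]\label{thm:corank}
For $r\ge2$, every coreduced graph of corank $r$ has at most $m(r)$
vertices. The graphs with exactly $m(r)$ vertices are $2K_1$ for $r=2$,
and $3K_1$ and $P_3$ for $r=3$. For $r\ge4$ there is exactly one: the
complement of the member of $\G_r$ built using only $F\mapsto F^{\rm c}$.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems.
It uses only basic linear algebra.

\subsection{Background and earlier work}

Kotlov and Lov\'asz \cite{KL} proved the bound $O(2^{r/2})$ while
comparing chromatic number with rank, a question tied to the log-rank
conjecture \cite{LS}. Haemers and Peeters \cite{HP} obtained the sharp
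bound when $r$ of the vertices induce a disjoint union of edges and at
most one triangle. Ghorbani, Mohammadian and Tayfeh-Rezaie \cite{GMT}
used spherical codes to reduce the inequality in
Theorem~\ref{thm:rank} to ranks at most $46$. The only complete proof
known to us is that of \cite{Gh}.

The inductions in \cite{KL,GMT,Gh} delete a set of vertices so that
the rank drops, and then study the twins that appear. The difficulty
is to find a sufficiently small set. In \cite{Gh} this takes Parseval's
identity on a binary space of row differences, a fourth-moment
inequality, an inductive bound on the multiplicities of these
differences, and separate arguments in small ranks.

\subsection{The Seidel formulation and the new argument}

We keep the framework of \cite{Gh}. The \emph{shifted Seidel matrix}
of $G$ is $U(G)=J-2A(G)$, where $J$ is the all-ones matrix.
To \emph{switch} such a matrix $U$ at an index is to negate the
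corresponding row and column. Matrices related by switchings and a
relabelling of the indices are \emph{switching equivalent}.
Let $q(U)$ count the rows of $U$ up to sign. Keeping one index for
each of these $q(U)$ classes gives a \emph{representative matrix}, and
$U$ is \emph{reduced} if every class is a singleton.
With $\one$ the all-ones column, put
\[
 \Phi(P)=\begin{pmatrix}P&P&\one\\P&P&-\one\\
 \one^\top&-\one^\top&1\end{pmatrix},
 \qquad
 P^\pm=\begin{pmatrix}P&-P\\-P&P\end{pmatrix},
\]
and let $E_3=U(K_3)$, $E_4=U(K_4)$ and $E_k=\Phi(E_{k-2})$ for $k\ge5$.

\begin{theorem}[Ghorbani \cite{Gh}]\label{thm:seidel}
If $r\ge2$, every shifted Seidel matrix $U$ of rank $r+1$ satisfies
$q(U)\le m(r)+1$, with equality exactly when its representative
matrices are switching equivalent to $E_{r+1}$.
\end{theorem}

\paragraph{Outline.}
We regard a reduced matrix $U$ of order $N$ as a bilinear form, and
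delete the smallest support of an isotropic vector. To bound its size,
we note that the $\binom N2$ differences of columns of an adjacency
matrix of rank $r$ fall into only $2^r$ classes modulo twice the column
lattice (Lemma~\ref{lem:count}). A single coincidence yields two
isotropic vectors with disjoint supports, one of which has size at most
$N/2-2$ (Lemma~\ref{lem:collision}). The inductive step
(Lemma~\ref{lem:step}) then proves Theorem~\ref{thm:seidel}.
The same step supplies a small nonzero minor, which a congruence
forbids in the corank problem (Lemma~\ref{lem:det}).

The new ingredients are the pigeonhole argument, the minimization over
all isotropic vectors, and the congruence, which replaces the induction
on odd extensions in \cite{Gh}. The rest adapts earlier work.
The idea of reducing row differences modulo two, the analysis of
$\Phi$, the two-triangle computation, and Case~1 in the proof of
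Theorem~\ref{thm:corank} come from \cite{Gh}.
The partition into twin classes and the comparison of two diagonal
blocks in Lemma~\ref{lem:step} streamline arguments of \cite{GMT,Gh}.
Lemma~\ref{lem:drop} is a form of the deletion lemma of \cite{KL}.

\section{Preliminaries}

From now on $U=(u_{ij})$ is a shifted Seidel matrix with index set $Y$,
columns $\mathbf u_i$, and principal submatrices $U[R]$.
Removing an index whose row repeats another up to sign affects neither
the rank nor the classes of the remaining rows. Hence the
representative matrices of $U$ are reduced and have the rank of $U$.
They are switching equivalent to one another.

If $v$ is a pendant vertex of $G$ with neighbour $w$, then clearing the
row and column of $w$ gives
\begin{equation}\label{eq:pendant}
 \rank G=\rank(G-v-w)+2,\qquad \det G=-\det(G-v-w).
\end{equation}

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
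\item No graph has rank one. For $r=2,3$, the only reduced graph of
rank $r$ is $K_r$.
\item A graph formed from two disjoint triangles by joining one vertex
of the first to any set of vertices of the second has rank six.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Schur complement, adding a vertex with adjacency vector
$\mathbf b$ to a nonsingular graph $F$ preserves the rank exactly when
$\mathbf b^\top A(F)^{-1}\mathbf b=0$. For $F=K_n$ with $n\ge2$ we
have $A(F)^{-1}=J/(n-1)-I$, so this number is $c^2/(n-1)-c$, where
$c=\one^\top\mathbf b$.

A graph of rank $r$ has a nonsingular induced subgraph of order $r$.
This is impossible for $r=1$, and for $r=2,3$ the subgraph is $K_r$.
Its vertices index a basis of the column space, so the neighbourhood of
any vertex is determined by its part in $K_r$. A further vertex has
$c\in\{0,r-1\}$, and is therefore isolated or a twin of a vertex of
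$K_r$. This proves (i). For (ii), take $F$ to be the disjoint union of
$K_2$ and $K_3$; then
$\mathbf b^\top A(F)^{-1}\mathbf b=2+c^2/2-c>0$, where $c$ counts the
neighbours in $K_3$.
\end{proof}

\subsection{Switching and isotropic vectors}

Let $\widehat G$ denote $G$ with one isolated vertex added.
For $i\in Y$, exactly one matrix obtained from $U$ by switchings has
only ones in row $i$. Passing to it is called \emph{normalizing at $i$}.
It has the form $U(\widehat G)$, with $i$ the added vertex, and $G$ is
the \emph{descendant} of $U$ at $i$. Switching equivalent matrices thus
have the same descendants. The matrix $U$ is reduced exactly when
$\widehat G$ has no twins, that is, when $G$ is reduced.
Subtracting row $i$ from the other rows gives
\begin{equation}\label{eq:desc}
 \rank U(\widehat G)=\rank G+1,\qquad
 \det U(\widehat G)=(-2)^{|G|}\det G.
\end{equation}
So rank two does not occur, and rank one forces $q(U)=1$.
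The inequality of Theorem~\ref{thm:seidel} therefore holds for $r=0,1$.

The column space of $U$ carries the well-defined symmetric bilinear form
$\langle U\mathbf x,U\mathbf y\rangle=\mathbf x^\top U\mathbf y$.
It satisfies $\langle\mathbf z,\mathbf u_i\rangle=z_i$ and hence is
nondegenerate. A vector $\mathbf z$ of this space is \emph{isotropic}
if $\mathbf z\ne\mathbf0$ and $\langle\mathbf z,\mathbf z\rangle=0$.

\begin{lemma}\label{lem:drop}
If $D$ is the support of an isotropic vector $\mathbf z$, then
$\rank U[Y\setminus D]\le\rank U-2$.
\end{lemma}
\begin{proof}
The vectors $\mathbf u_i$ with $i\notin D$ lie in $\mathbf z^\perp$.
Thus $U[Y\setminus D]$ is the Gram matrix of their images in
$\mathbf z^\perp/\mathbb R\mathbf z$, a space of dimension $\rank U-2$.
\end{proof}

For distinct $i,j\in Y$, put
\[
 \mathbf z_{ij}=\mathbf u_i-u_{ij}\mathbf u_j,\qquad
 D_{ij}=\{h\in Y:u_{ih}u_{jh}\ne u_{ij}\}.
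\]
The set $D_{ij}$ is the support of $\mathbf z_{ij}$. It avoids $i$ and
$j$ and is unchanged by switching. If $U$ is reduced, then
$\mathbf z_{ij}$ is isotropic. For reduced $U$ of order at least two,
let $\delta(U)$ be the least size of the support of an isotropic
vector. Switching only changes the sign of one coordinate of each
isotropic vector, so it preserves $\delta(U)$.

\subsection{The extremal families}

A \emph{small basis} of a graph $G$ is an induced subgraph of order
$\rank G$ and determinant $\pm1$ or $\pm2$. A vertex is
\emph{dominating} if it is adjacent to all other vertices.

\begin{lemma}\label{lem:family}
Let $r\ge2$.
\begin{enumerate}
\item $E_{r+1}$ is reduced, of rank $r+1$ and order $m(r)+1$, and its
descendants are exactly the members of $\G_r$.
\item If $r\ge4$, $F\in\G_{r-2}$ and $P$ is switching equivalent to
$E_{r-1}$, then $U(F^{\rm c})=P^\pm$ up to relabelling.
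\item $\G_r$ has $\lfloor r/2\rfloor$ members. Each has a small basis,
and for $r\ge4$ none has a dominating vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
All assertions are immediate for $r=2,3$, and we use induction on $r$.

\step{Parts {\rm(i)} and {\rm(ii)}.}
Write $i,i'$ for the two copies in $\Phi(P)$ of an index $i$ of $P$.
Switching $P$ at $i$ amounts to switching $\Phi(P)$ at $i$ and $i'$ and
exchanging them. Also, $\Phi(P)$ is preserved by exchanging all these
pairs and switching at the last index. So the descendants of $\Phi(P)$
at $i$ and $i'$ are isomorphic, and neither they nor the descendant at
the last index change when $P$ is switched. The descendant at the last
index has shifted Seidel matrix $P^\pm$.

Now normalize $P$ at $i$, so that $P=U(\widehat F)$. By the
definitions, $\Phi(P)=U(\widehat{F^{\rm a}})$, with $i$ isolated,
$v=i'$ and $w$ the last index. Likewise $P^\pm=U(F^{\rm c})$, with
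$v=i'$ and $w=i$. This identifies the descendants of $E_{r+1}$ and
proves (ii). If $F$ is reduced, then so is $F^{\rm a}$, and
$\rank F^{\rm a}=\rank F+2$ by \eqref{eq:pendant}.
With \eqref{eq:m} and \eqref{eq:desc}, this completes (i).

\step{Part {\rm(iii)}.}
Let $F\in\G_{r-2}$. The only pendant vertex of $F^{\rm a}$ is $v$, and
merging the twins of $F^{\rm a}-v-w$ returns $F$. The graph $F^{\rm c}$
is regular of degree $|F|+1\ge3$ and, by (ii), independent of $F$.
Hence $|\G_r|=|\G_{r-2}|+1$. The degree of $F^{\rm c}$ is too small for
a dominating vertex. In $F^{\rm a}$ such a vertex would be $v$ or $w$,
but these have no neighbours in $X$. Finally, in either graph, a small
basis of the copy of $F$ on $X'$ together with $v,w$ is a small basis,
by \eqref{eq:pendant}.
\end{proof}

\section{Bounding $\delta$ via the pigeonhole principle}

We show that there are few distinct sets $D_{ij}$, and that any
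repetition among them makes $\delta(U)$ small.

\begin{lemma}\label{lem:count}
The number of distinct sets $D_{ij}$ is at most $2^r$ if
$\rank(J-U)=r$, and at most $2^{r-1}$ if $\rank(J+U)=r$.
\end{lemma}
\begin{proof}
Let $C=(J-U)/2$ in the first case and $C=(J+U)/2$ in the second.
This is a symmetric $0,1$-matrix of rank $r$ with constant diagonal
$\varepsilon$, where $\varepsilon=0$ and $\varepsilon=1$ respectively.
Its columns $\mathbf c_i$ generate a lattice $L\cong\mathbb Z^r$, so
$|L/2L|=2^r$. The formula $Q(C\mathbf x)=\mathbf x^\top C\mathbf x$,
for $\mathbf x\in\mathbb Z^Y$, gives a well-defined function on $L$,
and expanding shows that
\[
 Q(C\mathbf x+2C\mathbf y)\equiv Q(C\mathbf x)\pmod4
 \qquad(\mathbf x,\mathbf y\in\mathbb Z^Y).
\]
Thus the class of $\mathbf c_i-\mathbf c_j$ in $L/2L$ determines
$Q(\mathbf c_i-\mathbf c_j)=2(\varepsilon-c_{ij})$ modulo four, and
with it $u_{ij}$. The class also determines the parity of each
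coordinate $c_{ih}-c_{jh}$, and with it $u_{ih}u_{jh}$.
Hence it determines $D_{ij}$, which gives the first bound.

If $\varepsilon=1$, then $Q(C\mathbf x)\equiv\one^\top\mathbf x\pmod2$.
So $Q$ induces a linear functional $L/2L\to\mathbb F_2$ with value one
on every column. All differences $\mathbf c_i-\mathbf c_j$ lie in its
kernel, which has $2^{r-1}$ elements.
\end{proof}

These bounds will be compared with the numbers of pairs
\begin{equation}\label{eq:pairs}
 \binom{m(r)+1}2>2^r\quad\text{and}\quad\binom{m(r)}2>2^{r-1}
 \qquad\text{for }r\ge4.
\end{equation}
For $r=4$ the inequalities read $21>16$ and $15>8$, and for $r=5$ they
read $36>32$ and $28>16$. By \eqref{eq:m}, raising $r$ by two at least
quadruples their left sides.

\begin{lemma}\label{lem:collision}
Let $U$ be reduced of order $N$. If $D_{ij}=D_{kl}$ for two different
pairs $\{i,j\}$ and $\{k,l\}$, then $\delta(U)\le N/2-2$.
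\end{lemma}
\begin{proof}
The column $\mathbf u_i$ and the set $D_{ij}$ determine $\mathbf u_j$
up to sign. Since $U$ is reduced, the two pairs must be disjoint.
Normalize at $i$. From $k,l\notin D_{ij}$ we get $u_{jk}=u_{jl}=1$, and
from $i\notin D_{kl}$ we get $u_{kl}=1$. So $U[\{i,j,k,l\}]=J$, and
each of
\[
 \mathbf u_i+\mathbf u_j-\mathbf u_k-\mathbf u_l,\qquad
 \mathbf u_i-\mathbf u_j+\mathbf u_k-\mathbf u_l,\qquad
 \mathbf u_i-\mathbf u_j-\mathbf u_k+\mathbf u_l
\]
vanishes at $i,j,k,l$ and is either zero or isotropic.
The sum of any two is twice a difference of distinct columns, so at
least two of the three are isotropic.

Since $D_{ij}=D_{kl}$, we have $u_{ih}u_{jh}=u_{kh}u_{lh}$ for every
$h$. Hence $(u_{ih},u_{jh},u_{kh},u_{lh})$ is one of
\[
 (1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1),
\]
and at most one of the three vectors is nonzero at $h$.
We have found two isotropic vectors with disjoint supports inside a
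set of size $N-4$.
\end{proof}

\section{The induction and proofs of Theorems~\ref{thm:seidel}
and~\ref{thm:rank}}

\subsection{Deleting a smallest support}

The next lemma covers matrices of order one below the maximum as well,
so that it serves for both problems.

\begin{lemma}\label{lem:step}
Let $r\ge4$, and assume Theorem~\ref{thm:seidel} for matrices of rank
at most $r$. Let $U$ be reduced, of rank $r+1$ and order $N\ge m(r)$,
with $\delta(U)\le N/2-2$. Then either $N=m(r)$ or $U$ is switching
equivalent to $E_{r+1}$. In both cases some descendant of $U$ has a
small basis.
\end{lemma}
\begin{proof}
By \eqref{eq:desc} and Lemma~\ref{lem:family}, the assumption gives
Theorem~\ref{thm:rank} for ranks below $r$. In particular, a reduced
graph of rank at most $r-2$ and order at least $m(r-2)$ belongs to
$\G_{r-2}$.

Put $B=m(r-2)+1$, so that $m(r)=2B$. Let $D$ be the support of an
isotropic vector with $|D|=d=\delta(U)$, and let $R=Y\setminus D$.
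Lemma~\ref{lem:drop} gives $\rank U[R]\le r-1$, whence
$q(U[R])\le B<|R|$. So two rows $i,j$ of $U[R]$ agree up to a sign,
and column $j$ shows that this sign is $u_{ij}$.
Thus $D_{ij}\subseteq D$, and $D_{ij}=D$ by minimality.
Normalize at $i$, write $U=U(\widehat G)$, and let $\Gamma(p)$ be the
neighbourhood of $p$ in $\widehat G$. Then $D=\Gamma(j)$, and
$\mathbf z_{ij}$ equals $2$ on $D$. For distinct nonadjacent vertices
$k,l$ we have
\begin{equation}\label{eq:distance}
 |\Gamma(k)\mathbin\triangle\Gamma(l)|=|D_{kl}|\ge d.
\end{equation}

Let $p,p'$ be twins of $\widehat G[R]$. The isotropic vector
$\mathbf y=\mathbf u_p-\mathbf u_{p'}$ is supported in $D$, and we name
$p,p'$ so that it has an entry $2$. It is orthogonal to
$\mathbf z_{ij}$, because $\mathbf z_{ij}$ vanishes at $p$ and $p'$.
So $\mathbf y-\mathbf z_{ij}$ is zero or isotropic. Having fewer than
$d$ nonzero entries, it is zero. In other words,
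\begin{equation}\label{eq:twins}
 \Gamma(p')\text{ is the disjoint union of }\Gamma(p)\text{ and }D.
\end{equation}
A vertex of $D$ therefore distinguishes any two twins of
$\widehat G[R]$, so no three vertices are mutual twins.
Partition $R$ into the set $S$ of all vertices $p$ as in
\eqref{eq:twins}, the set $S'$ of their partners $p'$, and the set $T$
of vertices without a twin. Here $i\in S$ and $j\in S'$.
With $s=|S|$ and $t=|T|$,
\begin{equation}\label{eq:order}
 N=(s+t)+(s+d),\qquad s+t=q(U[R])\le B.
\end{equation}
As $U[S\cup T]$ is a representative matrix of $U[R]$, the graph
$F=G[(S\cup T)\setminus\{i\}]$ is reduced and has rank at most $r-2$.

\step{Case 1: $d\le t$.}
By \eqref{eq:order}, $2B\le N\le2(s+t)\le2B$. So $N=m(r)$ and
$|F|=m(r-2)$, which gives $F\in\G_{r-2}$. Take a small basis of $F$
and add $j$ and one vertex of $D$. In the resulting induced subgraph
$j$ is pendant, so by \eqref{eq:pendant} it is a small basis of $G$.

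\step{Case 2: $d>t$.}
Now \eqref{eq:order} gives $s+d>N/2$. Hence $s+d\ge B+1$, and $s>2$
because $d\le N/2-2$.

By \eqref{eq:twins}, the column of $A(\widehat G)$ at $p'\in S'$ is the
sum of the columns at $p$ and $j$. So the neighbourhoods of two twins
of $\widehat G[S\cup D\cup\{j\}]$ could differ only within $T$, and
\eqref{eq:distance} shows that there are no such twins.
This graph is the disjoint union of the isolated vertex $i$ and the
graphs
\[
 G_1=G[S\setminus\{i\}],\qquad G_2=G[D\cup\{j\}].
\]
Both are therefore reduced. They are nonempty, so their ranks satisfy
$r_1,r_2\ge2$ and $r_1+r_2\le r$. Consequently
\[
 m(r-2)+2\le s+d=|G_1|+|G_2|\le m(r_1)+m(r_2).
\]
If $\min(r_1,r_2)\ge4$, the right side is at most $2m(r-4)<m(r-2)$.
If $\min(r_1,r_2)=3$, it is at most $3+m(r-3)\le m(r-2)+1$, by
\eqref{eq:m}. So one of $G_1,G_2$ has rank two and is $K_2$.
The other has at least $m(r-2)$ vertices and lies in $\G_{r-2}$.
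Since $j$ is dominating in $G_2$, Lemma~\ref{lem:family}(iii) leaves
only $G_2=K_2$ and $G_2=K_3$.

If $G_2=K_2$, then $d=1$, $t=0$ and $G_1\in\G_{r-2}$.
By \eqref{eq:twins}, $G=G_1^{\rm a}$, with $X=S\setminus\{i\}$,
$X'=S'\setminus\{j\}$, $v=j$ and $D=\{w\}$. Thus $G\in\G_r$.
By Lemma~\ref{lem:family}, $G$ has a small basis and $U$ is switching
equivalent to $E_{r+1}$.

If $G_2=K_3$, then $r=5$, $G_1=K_2$, $s=3$, $d=2$ and $t\le1$.
The union of $G_1$ and $G_2$ has determinant $-2$ and is a small basis.
If $t=1$, then $F$ is reduced of order three, hence a triangle, and by
Lemma~\ref{lem:small}(ii) the vertices of $F$ and $G_2$ induce a
subgraph of rank six. This is impossible, so $t=0$ and $N=8=m(5)$.
\end{proof}

\subsection{Conclusion of the induction}

\begin{proof}[Proof of Theorem~\ref{thm:seidel}]
After passing to a representative matrix and normalizing, we have
$U=U(\widehat G)$ with $G$ reduced of rank $r$.
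By Lemma~\ref{lem:family}(i), it is enough to show that $U$ is
switching equivalent to $E_{r+1}$ whenever its order $N$ exceeds
$m(r)$. We use induction on $r$, the cases $r=2,3$ being
Lemma~\ref{lem:small}(i). Let $r\ge4$ and $N\ge m(r)+1$.
Since $\rank(J-U)=r$, Lemma~\ref{lem:count} and \eqref{eq:pairs} give
two different pairs with $D_{ij}=D_{kl}$.
Then $\delta(U)\le N/2-2$ by Lemma~\ref{lem:collision}, and
Lemma~\ref{lem:step} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Apply Theorem~\ref{thm:seidel} to $U(\widehat G)$, where $G$ is reduced
of rank $r$. It gives $|G|\le m(r)$, with equality exactly when $G$ is
a descendant of $E_{r+1}$. Lemma~\ref{lem:family} identifies and counts
these descendants.
\end{proof}

\section{Determinants modulo four and proof of Theorem~\ref{thm:corank}}

One more observation is needed for the corank problem.

\begin{lemma}\label{lem:det}
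If $F$ is a descendant of a shifted Seidel matrix $P$ and $P+J$ is
singular, then $\det F$ is divisible by four.
\end{lemma}
\begin{proof}
Put $M=(P+J)/2$ and
\[
 W=\begin{pmatrix}M&\one\\\one^\top&2\end{pmatrix}.
\]
The Schur complement of the last entry and \eqref{eq:desc} give
$\det W=2\det(P/2)=\pm\det F$. Choose an integer vector $\mathbf x$
with $M\mathbf x=\mathbf0$ and some coordinate, say $x_1$, odd.
Since $M$ is symmetric and integral with unit diagonal,
$\one^\top\mathbf x\equiv\mathbf x^\top M\mathbf x=0\pmod2$.
Replace the first row of $W$ by the combination of its rows with
coefficients $(\mathbf x^\top,0)$, and then do the same for the
columns. This multiplies the determinant by the odd number $x_1^2$ and
makes both the first row and the first column equal to
$(0,\ldots,0,\one^\top\mathbf x)$. Hence $4$ divides $\det W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corank}]
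Let $G$ be coreduced, of order $N$ and corank $r\ge2$. The matrix
$U=U(\overline G)=2(A(G)+I)-J$ has distinct rows, and $\rank(U+J)=r$.

\step{Case 1: $U$ is not reduced.}
Then $\mathbf u_i=-\mathbf u_j$ for some $i,j$. Columns $i$ and $j$ of
$U+J$ add up to $2\one$, so the column space of $U+J$ is that of $U$
with $\one$ adjoined. Every vector in the column space of $U$ has
opposite entries at $i$ and $j$, and $\one$ does not. Therefore
\begin{equation}\label{eq:opposite}
 \rank(U+J)=\rank U+1.
\end{equation}
At most two rows of $U$ lie in one class, so Theorem~\ref{thm:seidel}
yields
\[
 N\le2q(U)\le2m(r-2)+2\le m(r).
\]
If $r\ge4$ and $N=m(r)$, then all classes have size two, and after
relabelling $U=P^\pm$ with $P$ switching equivalent to $E_{r-1}$.
By Lemma~\ref{lem:family}(ii), $\overline G\cong F^{\rm c}$ for every
$F\in\G_{r-2}$, so $G$ is the graph named in the theorem.
Conversely, for that graph $U=E_{r-1}^\pm$ has order $m(r)$, rank
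$r-1$, and distinct rows that come in opposite pairs. So the graph is
coreduced, and its corank is $r$ by \eqref{eq:opposite}.

\step{Case 2: $U$ is reduced.}
We claim that $N\le m(r)$ for $r\le3$ and $N<m(r)$ for $r\ge4$.
Suppose not. Then $N>m(r-1)+1$, so $\rank U>r$ by
Theorem~\ref{thm:seidel}, and hence $\rank U=r+1$.
Some descendant of $U$, say at $i$, has a small basis $F$.
For $r\le3$ this follows from Lemma~\ref{lem:small}(i).
For $r\ge4$, the second bounds in Lemma~\ref{lem:count} and
\eqref{eq:pairs} give a repeated set $D_{kl}$, so
Lemmas~\ref{lem:collision} and~\ref{lem:step} apply.
Now $F$ is a descendant of $P=U[V(F)\cup\{i\}]$. The matrix $P+J$ has
order $r+1$ and rank at most $r$. So $4$ divides $\det F$ by
Lemma~\ref{lem:det}, although $\det F\in\{\pm1,\pm2\}$.
This proves the claim.

\medskip
It remains to list the extremal graphs for $r=2,3$. The only coreduced
graph of order two is $2K_1$, those of order three are $3K_1$ and
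$P_3$, and $A+I$ is nonsingular for each of them.
\end{proof}

\paragraph{AI statement.}
This note, including its proofs, was produced by Claude, an AI system,
working from the text of \cite{Gh}.

\end{document}
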